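\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathrm{G}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\a}{\mathrm{a}}
\renewcommand{\k}{\mathrm{k}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dN}{\partial_{\mathrm N}}
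\newcommand{\dA}{\partial_{\mathrm A}}
\newcommand{\dK}{\partial_{\mathrm K}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\title{Weighted averages of the $\SL_2(\R)$ automorphic kernel \\ via an exact factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F72, 11N75 primary}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Grimmelt and Merikoski on weighted averages of automorphic kernels for congruence subgroups of $\SL_2(\Z)$, including its version with Hecke operators. An identity between $2\times2$ matrices writes the weight function exactly as a sum of convolutions, after which the theorem follows from Cauchy-Schwarz and the decay of correlations. We derive the latter directly from the spectral gap of the Laplacian. The argument needs no pre-trace formula, no classification of representations and no special functions.
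\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many problems in analytic number theory come down to counting integer matrices of given determinant whose entries lie in prescribed ranges and residue classes. Since the work of Deshouillers and Iwaniec \cite{DI}, such counts have usually been treated with sums of Kloosterman sums. Grimmelt and Merikoski \cite{GMtwisted,GM} work instead with an automorphic kernel on $\G:=\SL_2(\R)$. The main theorem of \cite{GM} bounds the error in the count by two new counting problems, whose sizes the user may choose and for which upper bounds suffice. Applications of the method to quadratic polynomials are given in \cite{GMquadratic}.

In \cite{GM} the kernel is expanded spectrally, and the expansion is undone after Cauchy-Schwarz. The purpose of this paper is to show that both steps can be omitted, because the required factorisation already exists on the group.

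To state the theorem we adopt the notation of \cite{GM}. Throughout, $\Gamma\subseteq\SL_2(\Z)$ is a congruence subgroup of level $q$, and $\chi\smat{a&b\\c&d}=\chi(d)$ is a character of $\Gamma$ coming from a Dirichlet character modulo $q$. It is called principal if it is trivial on $\Gamma$. The \emph{discrepancy} of a continuous compactly supported $F:\G\to\C$ is
\begin{align*}
\Delta F(\tau_1,\tau_2):=\sum_{\gamma\in\Gamma}\overline{\chi}(\gamma)F(\tau_1^{-1}\gamma\tau_2)-\frac{\1_{\chi\,\mathrm{principal}}}{|\Gamma\backslash\G|}\int_\G F(\g)\,\d\g .
\end{align*}

\begin{definition}[Weighted average discrepancy]
Let $\mathcal L_c(\G)$ be the space of compactly supported complex measures on $\G$. By the Riesz representation theorem these are exactly the compactly supported linear functionals of \cite{GM}, and they include all finitely supported weights. For $\alpha_1,\alpha_2\in\mathcal L_c(\G)$ put
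\begin{align*}
\langle\alpha_1|\Delta F|\alpha_2\rangle:=\iint\Delta F(\tau_1,\tau_2)\,\d\overline{\alpha_1}(\tau_1)\,\d\alpha_2(\tau_2).
\end{align*}
\end{definition}

\begin{definition}[Dyadic weight]
We write $f\in C^J_\delta(A,C,D)$ if $f\in C^J(\R^3)$ is supported on $(|a|,|c|,|d|)\in[A,2A]\times[C,2C]\times[D,2D]$ and
\begin{align*}
|\partial_a^{J_1}\partial_c^{J_2}\partial_d^{J_3}f|\le(\delta A)^{-J_1}(\delta C)^{-J_2}(\delta D)^{-J_3}\quad\text{whenever}\quad J_1+J_2+J_3\le J.
\end{align*}
These classes shrink as $\delta$ grows, and we always take $0<\delta\le1$.
\end{definition}

For $\g=\smat{a&b\\c&d}$ and $R>0$ let
\begin{align*}
u_R(\g):=\tfrac14\bigl(a^2+(b/R)^2+(cR)^2+d^2-2\bigr),\qquad u:=u_1 .
\end{align*}
Finally, let $\lambda_1$ be the least positive eigenvalue of the hyperbolic Laplacian for $(\Gamma,\chi)$, and put $\theta:=\sqrt{1/4-\lambda_1}$ if $\lambda_1<1/4$ and $\theta:=0$ otherwise. Kim and Sarnak \cite{KimSarnak} showed that $\theta\le7/64$.

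We prove the following result, which is \cite[Theorem 1.1]{GM}. The more general form with Hecke operators is Theorem \ref{thm:technical}.

\begin{theorem}[Grimmelt--Merikoski]\label{thm:main}
Let $A,C,D>0$ with $AD>\delta$, let $f\in C^{10}_\delta(A,C,D)$, and put $F\smat{a&b\\c&d}:=f(a,c,d)$, $R_1:=A/C$, $R_2:=D/C$. Suppose that $\alpha_1,\alpha_2\in\mathcal L_c(\G)$ and that $X_0,X_1,X_2\ge1$ satisfy $X_0X_1X_2\ge AD$. Then
\begin{align*}
\langle\alpha_1|\Delta F|\alpha_2\rangle\ll\delta^{-O(1)}(AD)^{1/2+o(1)}X_0^{\theta}\sqrt{\langle\alpha_1|\Delta k_{X_1^2,R_1}|\alpha_1\rangle\,\langle\alpha_2|\Delta k_{X_2^2,R_2}|\alpha_2\rangle}
\end{align*}
for certain smooth $k_{Y,R}:\G\to[0,1]$ such that both factors under the root are non-negative and
\begin{align*}
k_{Y,R}(\g)\le\frac{\1\{u_R(\g)\le Y\}}{\sqrt{1+u_R(\g)}} .
\end{align*}
\end{theorem}

Explicitly, the factor $\delta^{-O(1)}(AD)^{1/2+o(1)}$ may be taken to be $\delta^{-24}(AD)^{1/2+\eps}$ for any $\eps\in(0,1)$, and the implied constant then depends only on $\eps$. As in \cite{GM}, the kernel $k_{Y,R}$ is built from a series of $C^\infty$ functions. Our series depends only on $Y$ and $R$. One may use either its sum, which is of class $C^2$, or any partial sum that is long enough in terms of the data, which is $C^\infty$. No fixed $C^\infty$ kernel works for all $f$ and $\alpha_i$; see Section \ref{sec:smooth}.

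\subsection{Sketch of the proof of Theorem \ref{thm:main}}
After rescaling we have $A=C=D=\sqrt X$, and we may suppose that $X=X_0X_1X_2$. Fix an antidiagonal matrix $\omega$ of norm about $\sqrt{X_0}$. Every matrix in the support of $F$ can be written as
\begin{align*}
\g=\g_1\,\omega\,\g_2^{-1},\qquad\|\g_i\|^2\asymp X_i,
\end{align*}
and the solutions $(\g_1,\g_2)$ form a three-parameter family. We spread $F(\g)$ smoothly over this family and separate $\g_1$ from $\g_2$ by a Fourier series. This expresses $F/X_0$ as a convergent combination of convolutions of a bump function $\Phi_1$ at scale $X_1$, the point mass at $\omega$, and a bump function $\Phi_2$ at scale $X_2$ (Proposition \ref{prop:factor}).

Let $v_i$ be the Poincar\'e series formed from $\Phi_i$ and $\alpha_i$, with its mean removed. By unfolding, each term contributes $X_0\langle v_1,r_\omega v_2\rangle$, where $r_\omega$ is right translation. Decay of correlations (Proposition \ref{prop:decay}) bounds this by $X_0^{1/2+\theta+o(1)}S(v_1)S(v_2)$ for a Sobolev norm $S$. Unfolding again, $S(v_i)^2$ is the weighted average discrepancy of a sum of convolution squares. A volume computation shows that these are $\ll X_i/\sqrt{1+u}$ and supported on $u\le X_i^2$ (Proposition \ref{prop:majorant}). This is the theorem.

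\subsection{Further discussion}
Grimmelt and Merikoski explain in \cite[Section 1.4]{GM} why their theorem should hold when $F$ happens to be a triple convolution of bi-$\K$-invariant functions. For general $F$ they use an approximate factorisation on the spectral side. This calls for a pre-trace formula with two different $\K$-types, for bounds on the harmonics of the principal, complementary and discrete series, for an asymptotic formula that bounds the complementary harmonics from below, and for separate majorants of the regular and exceptional spectrum, the first of which is imported from \cite{GMtwisted}. See \cite[Sections 2.7 and 3--6]{GM}. None of this is needed once we drop $\K$-invariance of the factors and allow a sum of convolutions. The resulting Proposition \ref{prop:factor} is the new ingredient of this paper. The only fact about automorphic forms that enters the proof of Theorem \ref{thm:main} is the spectral gap \eqref{eq:gap} in weight zero.

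The other ingredients are known in substance, and we prove them in full. The unskewing step and the use of convolution squares as majorants are taken from \cite{GM}. The volume bound in Lemma \ref{le:volume} corresponds to \cite[Lemma 6.4]{GM}, and estimates of this kind go back to Sarnak and Xue \cite{SX}. Counting lattice points by means of mixing is a classical idea, see Eskin and McMullen \cite{EM}. Proposition \ref{prop:decay} is a form of Ratner's theorem \cite{Ratner} (see also \cite{Matheus}), and a reader who is willing to quote it can skip Section \ref{sec:decay}. For type zero we use a differential equation coming from the Casimir operator, as do Ratner and Burger \cite{Burger}. We reach the other types through an energy identity between neighbouring types, in the spirit of Guillemin and Kazhdan \cite{GK}, so that no decomposition into irreducibles is required.

The technical version \cite[Theorem 7.1]{GM} also asserts bounds for the derivatives of the kernels. These are too strong as printed, and in Section \ref{sec:smooth} we give a counterexample and prove a corrected form. We do not discuss the variant \cite[Theorem 8.1]{GM} for right $\K$-invariant weights.

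\section{Background}

\subsection{Coordinates and integration}
We write $e(x)=e^{2\pi ix}$, $\|\g\|^2=a^2+b^2+c^2+d^2$, and
\begin{align*}
\n[x]=\mat{1&x\\0&1},\quad\bar\n[s]=\mat{1&0\\s&1},\quad\a[y]=\mat{\sqrt y&0\\0&1/\sqrt y},\quad\k[t]=\mat{\cos t&\sin t\\-\sin t&\cos t}.
\end{align*}
The matrices $\k[t]$ form the group $\K$. We also put $\omega[y]:=\k[-\pi/2]\a[y]=\smat{0&-1/\sqrt y\\ \sqrt y&0}$.

The discrepancy does not depend on how the bi-invariant Haar measure is normalised. We choose
\begin{align*}
\d\g=\frac{2\,\d a\,\d c\,\d d}{|c|}=\frac{2\,\d b\,\d c\,\d d}{|d|},
\end{align*}
which equals $y^{-2}\d x\,\d y\,\d t$ in the Iwasawa coordinates $\n[x]\a[y]\k[t]$. For $X>0$ the set $\{c>0\}$ has the rescaled \emph{Bruhat coordinates}
\begin{align}\label{eq:bruhat}
\g=\n[x_1]\,\omega[Xy]\,\n[-x_2],\qquad(a,c,d)=\sqrt{Xy}\,(x_1,1,-x_2),\qquad\d\g=X\,\d x_1\,\d x_2\,\d y .
\end{align}
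Likewise, for $Z\ge1$ the set $\{d>0\}$ has the coordinates $\xi=(x,y,s)\in\R\times\R_{>0}\times\R$ given by
\begin{align}\label{eq:chart}
\g_Z(\xi):=\n[x]\,\a[Zy]^{-1}\,\bar\n[s]=\sqrt{Zy}\mat{xs+\frac1{Zy}&x\\s&1},\qquad\d\g=Z\,\d\xi .
\end{align}

Right translation is denoted by $r_\h\phi(\g):=\phi(\g\h)$. For $\Phi_1,\Phi_2\in C_c^\infty(\G)$ we define
\begin{align*}
(\Phi_1\star\Phi_2)(\g):=\int_\G\Phi_1(\g\h)\overline{\Phi_2(\h)}\,\d\h .
\end{align*}
For $\omega\in\G$ and continuous $\phi$, the substitution $\g_1=\g\h$, $\g_2=\h\omega$ gives
\begin{align}\label{eq:convolution}
\int_\G(\Phi_1\star r_\omega\Phi_2)(\g)\phi(\g)\,\d\g=\iint\Phi_1(\g_1)\overline{\Phi_2(\g_2)}\,\phi(\g_1\omega\g_2^{-1})\,\d\g_1\d\g_2 .
\end{align}

\subsection{Differential operators and the spectral gap}
Let $L^2(\Gamma\backslash\G,\chi)$ consist of the square-integrable functions with $v(\gamma\g)=\chi(\gamma)v(\g)$. Let $\HH$ be its subspace of functions of mean zero if $\chi$ is principal, and the whole space otherwise. The operators $r_\g$ are unitary on $\HH$. We call $v\in\HH$ a \emph{smooth vector} if $\g\mapsto r_\g v$ is a smooth map into $\HH$.

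The \emph{right derivatives} $\dN,\dA,\dK$ are the derivatives at $t=0$ of $r_{\n[t]},r_{\a[e^t]},r_{\k[t]}$. \emph{Left derivatives} of functions on $\G$ are defined in the same way from left translations. Let $\mathcal U$ be the set of products of at most two right derivatives, including the empty product, and put
\begin{align*}
S(v)^2:=\sum_{U\in\mathcal U}\|Uv\|^2 .
\end{align*}

Fourier expansion along $\K$ gives orthogonal projections $\Pi_\ell$, $\ell\in\Z$, which sum to the identity and satisfy $\dK\Pi_\ell=\Pi_\ell\dK=i\ell\,\Pi_\ell$. Vectors in the image of $\Pi_\ell$ are said to have type $\ell$. The raising and lowering operators and the Casimir operator are
\begin{align}\label{eq:operators}
\mathrm e^\pm:=2\dA\pm i(2\dN-\dK),\qquad\Omega:=-\dA^2-\dA-\dN^2+\dK\dN .
\end{align}
On smooth vectors the right derivatives are skew-symmetric and $[\dK,\mathrm e^\pm]=\pm2i\,\mathrm e^\pm$, so that
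\begin{align}\label{eq:ladder}
\langle\mathrm e^+v,v'\rangle=-\langle v,\mathrm e^-v'\rangle,\qquad\mathrm e^\pm\Pi_\ell=\Pi_{\ell\pm2}\,\mathrm e^\pm .
\end{align}
The operator $\Omega$ is symmetric and commutes with right translations. On functions of type $0$ it is the hyperbolic Laplacian $-y^2(\partial_x^2+\partial_y^2)$. Below $1/4$ the spectrum of the Laplacian consists of eigenvalues, and the eigenvalue $0$ comes only from constants (see \cite[Chapters 4 and 7]{Iwaniec}, applied to the group $\ker\chi$). The definition of $\theta$ therefore gives
\begin{align}\label{eq:gap}
\langle\Omega v,v\rangle\ge(\tfrac14-\theta^2)\|v\|^2\qquad\text{for smooth vectors $v\in\HH$ of type $0$.}
\end{align}

\subsection{Poincar\'e series}
For $\alpha\in\mathcal L_c(\G)$ and $\Phi\in C_c^\infty(\G)$ define
\begin{align*}
P_\alpha\Phi(\g):=\int\Delta\Phi(\tau,\g)\,\d\overline\alpha(\tau).
\end{align*}
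This function is smooth, transforms by $\chi$, and is constant outside a compact subset of $\Gamma\backslash\G$. If $\chi$ is principal, it has mean zero. Hence it is a smooth vector of $\HH$. The map $P_\alpha$ commutes with right translations, and thus with every $U\in\mathcal U$. Unfolding the sum over $\Gamma$, we get for continuous $v\in\HH$
\begin{align}\label{eq:unfold}
\langle v,P_\alpha\Phi\rangle=\int\!\!\int_\G v(\tau\h)\overline{\Phi(\h)}\,\d\h\,\d\alpha(\tau).
\end{align}
Since $\int_\G\Delta\Phi_1(\tau_1,\tau_2\h)\overline{\Phi_2(\h)}\,\d\h=\Delta(\Phi_1\star\Phi_2)(\tau_1,\tau_2)$, it follows that
\begin{align}\label{eq:inner}
\langle P_{\alpha_1}\Phi_1,P_{\alpha_2}\Phi_2\rangle=\langle\alpha_1|\Delta(\Phi_1\star\Phi_2)|\alpha_2\rangle .
\end{align}

\subsection{Hecke operators}\label{sec:hecke}
This subsection is not needed for Theorem \ref{thm:main}. For $\gcd(h,q)=1$ let
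\begin{align*}
\T_hv(\g):=\frac1{\sqrt h}\sum_{ad=h}\chi(a)\sum_{0\le b<d}v\Bigl(\frac1{\sqrt h}\mat{a&b\\0&d}\g\Bigr).
\end{align*}
Whenever some $h>1$ occurs, it is understood as in \cite[Section 2.6]{GM} that the $\T_h$ act on $L^2(\Gamma\backslash\G,\chi)$ as commuting bounded normal operators. The standard case is $\Gamma=\Gamma_0(q)$, see \cite[Section 6]{DFI}. They commute with right translations, and they preserve $\HH$ because constants are eigenfunctions. Regarding $\alpha$ as a functional, we have $\alpha\circ\T_h\in\mathcal L_c(\G)$, and \eqref{eq:unfold} shows that $\langle v,P_{\alpha\circ\T_h}\Phi\rangle=\langle\T_hv,P_\alpha\Phi\rangle$. Thus
\begin{align}\label{eq:heckeadjoint}
P_{\alpha\circ\T_h}\Phi=\T_h^*P_\alpha\Phi .
\end{align}
The operator $\T_{h_1,h_2}$ applies $\T_{h_i}$ to the $i$-th variable of $\Delta F$. In the first variable, where $\Delta F$ transforms by $\overline\chi$, it is formed with $\overline\chi$. In other words,
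\begin{align}\label{eq:hecketwo}
\langle\alpha_1|\T_{h_1,h_2}\Delta F|\alpha_2\rangle=\langle\alpha_1\circ\T_{h_1}|\Delta F|\alpha_2\circ\T_{h_2}\rangle .
\end{align}

\section{Factorisation of the weight function}\label{sec:factor}

We first fix the bump functions from which all weights will be built. Let
\begin{align*}
Q:=[-10,10]\times[\tfrac18,4]\times[0,1],
\end{align*}
and let $\rho\le1/16$ be a small absolute constant, to be chosen in Lemma \ref{le:volume}. Cover $Q$ by finitely many open balls $B$ of radius $\rho$ with centres in $Q$. Choose $\psi_B,\widetilde\psi_B\in C_c^\infty(B)$ with values in $[0,1]$ such that $\sum_B\psi_B^2=1$ on $Q$ and $\widetilde\psi_B=1$ on the support of $\psi_B$. The letters $\mu,\nu$ denote pairs $(B,m)$ with $m\in\Z^3$, and for $\mu=(B,m)$ we write $|\mu|:=1+|m|$. Note that $\sum_\mu|\mu|^{-4}\ll1$. For $Z\ge1$ define $\Phi_{Z,\mu},\Theta_{Z,B}\in C_c^\infty(\G)$ by
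\begin{align*}
\Phi_{Z,\mu}(\g_Z(\xi)):=\psi_B(\xi)e(m\cdot\xi),\qquad\Theta_{Z,B}(\g_Z(\xi)):=\widetilde\psi_B(\xi),
\end{align*}
and by zero outside $\{d>0\}$.

\begin{proposition}\label{prop:factor}
Let $X=Z_0Z_1Z_2$ with $Z_0\ge\delta$ and $Z_1,Z_2\ge1$. Let $J\ge10$, let $f\in C^J_\delta(\sqrt X,\sqrt X,\sqrt X)$ be supported on $\pm c>0$, and put $F\smat{a&b\\c&d}:=f(a,c,d)$ and $\omega:=\pm\omega[Z_0]$. Then
\begin{align}\label{eq:factor}
F=Z_0\sum_{\mu,\nu}c_{\mu,\nu}\;\Phi_{Z_1,\mu}\star r_\omega\Phi_{Z_2,\nu},
\end{align}
where the coefficients satisfy
\begin{align}\label{eq:coefficients}
\sum_{\mu,\nu}|c_{\mu,\nu}|^2(|\mu|+|\nu|)^{2j}\ll_j\delta^{-4j-6}\qquad(0\le j\le J).
\end{align}
The series converges uniformly and its terms are supported in a common compact set.
\end{proposition}

\begin{proof}
Replacing $F(\g)$ by $F(-\g)$ if necessary, we may take the sign to be $+$. In the coordinates \eqref{eq:bruhat} the function $F$ becomes
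\begin{align*}
f_0(x_1,x_2,y):=f\bigl(x_1\sqrt{Xy},\sqrt{Xy},-x_2\sqrt{Xy}\bigr).
\end{align*}
This is supported on $|x_1|,|x_2|\le2$, $1\le y\le4$, and its derivatives of order $j\le J$ are $\ll_j\delta^{-j}$.

Let $\xi_i=(x_i,y_i,s_i)$ with $y_i>0$ and $s_i\ge0$, and put $\kappa:=1+s_1s_2/Z_0$. Multiplying out,
\begin{align*}
\bar\n[s_1]\,\omega[Z_0]\,\bar\n[-s_2]=\frac1{\sqrt{Z_0}}\mat{s_2&-1\\Z_0\kappa&-s_1}=\n\Bigl[\frac{s_2}{Z_0\kappa}\Bigr]\,\omega[Z_0\kappa^2]\,\n\Bigl[-\frac{s_1}{Z_0\kappa}\Bigr].
\end{align*}
Since $\a[y]^{-1}\n[x]=\n[x/y]\a[y]^{-1}$ and $\a[y]^{-1}\omega[z]\a[y']=\omega[yzy']$, we obtain the key identity
\begin{align}\label{eq:key}
\g_{Z_1}(\xi_1)\,\omega\,\g_{Z_2}(\xi_2)^{-1}=\n[x_1']\,\omega[Xy']\,\n[-x_2'],
\end{align}
where
\begin{align*}
x_1'=x_1+\frac{s_2}{Z_0Z_1y_1\kappa},\qquad x_2'=x_2+\frac{s_1}{Z_0Z_2y_2\kappa},\qquad y'=y_1y_2\kappa^2 .
\end{align*}
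For fixed $(s_1,s_2,y_2)$, the map $(x_1,x_2,y_1)\mapsto(x_1',x_2',y')$ is a diffeomorphism of $\R^2\times\R_{>0}$ with Jacobian $y_2\kappa^2$.

We average over the three free parameters. Take a smooth $\eta\ge0$ supported on $[0,\delta]$ with $\int\eta=1$ and $\eta^{(j)}\ll_j\delta^{-j-1}$, and set
\begin{align*}
\Psi(\xi_1,\xi_2):=y_2\kappa^2f_0(x_1',x_2',y')\,\eta(s_1)\eta(s_2)\eta(y_2-1),
\end{align*}
extended by zero to $\R^6$. Integrating first over $(x_1,x_2,y_1)$, we see from \eqref{eq:bruhat} and \eqref{eq:key} that for every continuous $\phi$
\begin{align}\label{eq:pushforward}
\int_\G F(\g)\phi(\g)\,\d\g=X\iint\Psi(\xi_1,\xi_2)\,\phi\bigl(\g_{Z_1}(\xi_1)\,\omega\,\g_{Z_2}(\xi_2)^{-1}\bigr)\,\d\xi_1\d\xi_2 .
\end{align}
On the support of $\Psi$ we have $0\le s_i\le\min\{1,Z_0\}$ and $\kappa,y_2\in[1,2]$. Hence $y_1\in[1/8,4]$ and $|x_i|\le10$, so the support lies in $Q\times Q$. There the derivatives of order $j$ of $\kappa,x_1',x_2',y'$ are $\ll_j\delta^{-j}$, because these functions have bounded derivatives in the variables $x_i,y_i,s_i/\delta$. By the chain rule, the derivatives of $\Psi$ of order $j\le J$ are $\ll_j\delta^{-2j-3}$.

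It remains to separate the variables. For each pair of balls $B,B'$ we expand
\begin{align*}
\psi_B(\xi_1)\psi_{B'}(\xi_2)\Psi(\xi_1,\xi_2)=\sum_{m,m'\in\Z^3}c_{(B,m),(B',m')}\,e(m\cdot\xi_1-m'\cdot\xi_2)
\end{align*}
on a unit cube containing $B\times B'$. Parseval's identity gives \eqref{eq:coefficients}, and then $\sum|c_{\mu,\nu}|<\infty$ by Cauchy-Schwarz. Multiplying by $\psi_B(\xi_1)\psi_{B'}(\xi_2)$ and summing over $B,B'$, we get
\begin{align*}
\Psi(\xi_1,\xi_2)=\sum_{\mu,\nu}c_{\mu,\nu}\,\Phi_{Z_1,\mu}(\g_{Z_1}(\xi_1))\,\overline{\Phi_{Z_2,\nu}(\g_{Z_2}(\xi_2))}.
\end{align*}
Insert this into \eqref{eq:pushforward} and use $\d\xi_i=\d\g_i/Z_i$. By \eqref{eq:convolution}, the two sides of \eqref{eq:factor} have the same integral against every $\phi$. The convolutions in \eqref{eq:factor} are bounded and compactly supported uniformly in $\mu,\nu$, so the series converges uniformly. Both sides are thus continuous, and they are equal.
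\end{proof}

\section{Decay of correlations}\label{sec:decay}

The middle factor $\omega$ is handled by the following proposition. Its implied constant does not depend on $\Gamma$ or $\chi$.

\begin{proposition}\label{prop:decay}
For smooth vectors $v,v'\in\HH$, $\k\in\K$ and $y,\eps>0$ we have
\begin{align*}
\langle r_{\k\a[y]}v,v'\rangle\ll_\eps y^{-1/2+\theta}(1+y)^\eps S(v)S(v').
\end{align*}
\end{proposition}

\begin{proof}
It is enough to prove this with $2\eps$ in place of $\eps$. Put $\sigma:=\theta+\eps$. The claim is trivial if $y\le1$ or $\sigma\ge1/2$, so let $y=e^T$ with $T>0$ and let $s:=1-2\sigma\in(0,1-2\eps]$. We normalise $S(v)=1$ and allow implied constants to depend on $\eps$. For $t\ge0$ put
\begin{align*}
w(t):=r_{\a[e^t]}v,\qquad w_\ell:=\Pi_\ell w,\qquad p_\ell:=\|w_\ell\|^2\le1 .
\end{align*}
A dot denotes the derivative in $t$. From $\n[x]\a[e^t]=\a[e^t]\n[e^{-t}x]$ we get
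\begin{align}\label{eq:contract}
\dA w=\dot w,\qquad\|\dN w\|\le e^{-t},\qquad\|\dN^2w\|\le e^{-2t}.
\end{align}

\emph{Type zero.} Let $z:=e^{t/2}w_0$. As $\Pi_0\dK=0$, the formula \eqref{eq:operators} for $\Omega$ gives
\begin{align*}
\ddot z+(\Omega-\tfrac14)z=-e^{t/2}\Pi_0\dN^2w,
\end{align*}
and the right-hand side has norm at most $e^{-3t/2}$. By \eqref{eq:gap}, the energy
\begin{align*}
E:=\|\dot z\|^2+\langle(\Omega-\tfrac14+2\sigma^2)z,z\rangle
\end{align*}
satisfies $E\ge\|\dot z\|^2+\sigma^2\|z\|^2\ge2\sigma\|z\|\|\dot z\|$. Therefore
\begin{align*}
\dot E=2\Re\langle\ddot z+(\Omega-\tfrac14)z+2\sigma^2z,\dot z\rangle\le2e^{-3t/2}\sqrt E+2\sigma E\le(e^{-3t/2}+2\sigma)(1+E).
\end{align*}
Since $E(0)\ll1$, we conclude that $E\ll e^{2\sigma t}$, and so
\begin{align}\label{eq:typezero}
p_0(t)=e^{-t}\|z\|^2\ll e^{-st}.
\end{align}

\emph{Other types.} By \eqref{eq:operators}, \eqref{eq:ladder} and \eqref{eq:contract} we have, with errors measured in norm,
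\begin{align*}
\mathrm e^+w_\ell=2\dot w_{\ell+2}+(\ell+2)w_{\ell+2}+O(e^{-t}),\qquad\mathrm e^-w_{\ell+2}=2\dot w_\ell-\ell w_\ell+O(e^{-t}).
\end{align*}
The real part of $\langle\mathrm e^+w_\ell,w_{\ell+2}\rangle+\langle w_\ell,\mathrm e^-w_{\ell+2}\rangle=0$ now reads
\begin{align*}
\dot p_\ell+\dot p_{\ell+2}+(\ell+2)p_{\ell+2}-\ell p_\ell=O(e^{-t}),
\end{align*}
uniformly in $\ell\in\Z$. Multiply by $e^{st}$ and integrate by parts over $[0,T]$. With $I_\ell:=\int_0^Te^{st}p_\ell(t)\,\d t$ this yields
\begin{align}\label{eq:recursion}
e^{sT}\bigl(p_\ell(T)+p_{\ell+2}(T)\bigr)+(\ell+2-s)I_{\ell+2}=(\ell+s)I_\ell+O(1).
\end{align}
We have $I_0\ll T$ by \eqref{eq:typezero}. The case $\ell=-1$ of \eqref{eq:recursion} gives $(1-s)(I_1+I_{-1})\ll1$, so that $I_1\ll1$. For $\ell\ge0$ we have $\ell+2-s\ge\max\{1,\ell+s\}$, and \eqref{eq:recursion} gives $I_{\ell+2}\le I_\ell+O(1)$. Hence $I_\ell\ll1+T+\ell$ for all $\ell\ge0$. Substituting this back into \eqref{eq:recursion}, we find for $\ell\ge0$ that
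\begin{align*}
p_\ell(T)\ll(1+|\ell|)^2(1+T)e^{-sT}.
\end{align*}
The system \eqref{eq:recursion} is unchanged if every $p_\ell$ is replaced by $p_{-\ell}$, so the same bound holds for $\ell<0$.

Finally, $r_\k$ acts on each type by a scalar of modulus one, whence
\begin{align*}
|\langle r_\k w(T),v'\rangle|\le\sum_\ell p_\ell(T)^{1/2}\|\Pi_\ell v'\|\ll(1+T)^{1/2}y^{-1/2+\theta+\eps}\sum_\ell(1+|\ell|)\|\Pi_\ell v'\| .
\end{align*}
By Cauchy-Schwarz the last sum is $\ll\|v'\|+\|\dK^2v'\|\ll S(v')$.
\end{proof}

\section{Construction of a majorant}\label{sec:majorant}

We next build one kernel that controls the Sobolev norms of all the series $P_\alpha\Phi_{Z,\mu}$.

\begin{proposition}\label{prop:majorant}
For $Y\ge1$ there is a continuous function $k_Y$, depending only on $Y$, with
\begin{align}\label{eq:envelope}
0\le k_Y(\g)\le\frac{\1\{u(\g)\le Y\}}{\sqrt{1+u(\g)}},
\end{align}
such that for all $\alpha\in\mathcal L_c(\G)$ and all $Z\in\{1,2,4,\dots\}$ with $Z^2\le Y$
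\begin{align}\label{eq:majorant}
\sum_\mu|\mu|^{-10}S(P_\alpha\Phi_{Z,\mu})^2\ll Z(\log2Z)^2\,\langle\alpha|\Delta k_Y|\alpha\rangle,
\end{align}
where the right-hand side is non-negative and the implied constant is absolute. For given $\Gamma,\chi,\alpha$ the same holds for all sufficiently long truncations of the series defining $k_Y$, and these are $C^\infty$.
\end{proposition}

We need two properties of the bump functions.

\begin{lemma}\label{le:derivatives}
Let $Z\ge1$ and $\mu=(B,m)$. If $U$ is a product of $j$ left or right derivatives, then $|U\Phi_{Z,\mu}|\ll_j|\mu|^j\,\Theta_{Z,B}$.
\end{lemma}

\begin{proof}
The coordinates \eqref{eq:chart} are $x=b/d$, $y=d^2/Z$, $s=c/d$, and so
\begin{align*}
\dN=\frac1{Zy}\partial_x+2sy\,\partial_y-s^2\partial_s,\qquad\dA=-y\,\partial_y+s\,\partial_s,\qquad\dK=\dN-\partial_s .
\end{align*}
On $B$ the coefficients and their derivatives are bounded uniformly in $Z\ge1$. The same is true for left derivatives, since transposition exchanges left with right and $x$ with $s$.
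\end{proof}

\begin{lemma}\label{le:volume}
If $\rho$ is sufficiently small, then for all $Z\ge1$ the indicator function $\1_{Z,B}$ of $\g_Z(B)$ satisfies
\begin{align*}
\int_\G\1_{Z,B}(\g\h)\1_{Z,B}(\h)\,\d\h\ll Z\,\frac{\1\{u(\g)\le Z^2\}}{\sqrt{1+u(\g)}} .
\end{align*}
\end{lemma}

\begin{proof}
Within distance $1/16$ of $Q$, the entries of $\g_Z(\xi)$ and their first derivatives are $O(\sqrt Z)$. If the integral is non-zero, then $\g=\g_Z(\xi)\g_Z(\xi')^{-1}$ for some $\xi,\xi'\in B$, and so
\begin{align*}
\|\g-I\|\le\|\g_Z(\xi)-\g_Z(\xi')\|\,\|\g_Z(\xi')^{-1}\|\ll\rho Z .
\end{align*}
Thus $u(\g)=\frac14((a-d)^2+(b+c)^2)\le\|\g-I\|^2\le Z^2$ once $\rho$ is small enough.

The integral is at most the measure of $\{\h:\|\h\|^2\le M,\ \|\g\h\|^2\le M\}$ for some $M\ll Z$. This measure is bi-$\K$-invariant in $\g$, so we may take $\g=\a[1/L]$ with $L\ge1$, and then $L\asymp1+u(\g)$. For $\h=\n[x]\a[y]\k$ we have $\|\h\|^2\ge x^2/y$ and $\|\g\h\|^2\ge L/y$. The measure is therefore at most
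\begin{align*}
2\pi\int_{L/M}^\infty2\sqrt{My}\,\frac{\d y}{y^2}=\frac{8\pi M}{\sqrt L},
\end{align*}
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:majorant}]
For a large absolute constant $C_0$ define
\begin{align}\label{eq:kernelZ}
k^{(Z)}:=\frac1Z\sum_\mu|\mu|^{-10}\sum_{U\in\mathcal U}U\Phi_{Z,\mu}\star U\Phi_{Z,\mu}+\frac{C_0}Z\sum_B\Theta_{Z,B}\star\Theta_{Z,B}.
\end{align}
The sum over $\mu$ is real, since the terms with $m$ and $-m$ are complex conjugates. By Lemma \ref{le:derivatives} and $\sum_\mu|\mu|^{-6}\ll1$, it converges uniformly and is pointwise $O(\sum_B\Theta_{Z,B}\star\Theta_{Z,B})$. For $C_0$ large enough, Lemma \ref{le:volume} thus gives
\begin{align*}
0\le k^{(Z)}\ll\frac{\1\{u\le Z^2\}}{\sqrt{1+u}} .
\end{align*}
Hence, for a small absolute constant $c_0>0$, the function
\begin{align*}
k_Y:=c_0\sum_{i\ge0,\ 4^i\le Y}(1+i)^{-2}\,k^{(2^i)}
\end{align*}
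satisfies \eqref{eq:envelope}. By \eqref{eq:inner},
\begin{align*}
Z\,\langle\alpha|\Delta k^{(Z)}|\alpha\rangle=\sum_\mu|\mu|^{-10}S(P_\alpha\Phi_{Z,\mu})^2+C_0\sum_B\|P_\alpha\Theta_{Z,B}\|^2 .
\end{align*}
Every term here is non-negative, which proves \eqref{eq:majorant}.

Restricting \eqref{eq:kernelZ} to $|\mu|\le M$ gives a $C^\infty$ kernel, which satisfies \eqref{eq:envelope} for the same reasons. Its weighted average discrepancy is non-negative and increases to $\langle\alpha|\Delta k_Y|\alpha\rangle$ as $M\to\infty$. It is therefore at least half of this limit for all large $M$.
\end{proof}

\section{Main theorem}

Let $\beta_1,\beta_2$ be finitely supported complex sequences on the positive integers coprime to $q$. With the conventions of Section \ref{sec:hecke}, consider the operator on $\HH$
\begin{align*}
\T_\beta:=\sum_{h_1,h_2}\beta_1(h_1)\beta_2(h_2)\,\T_{h_2}\T_{h_1}^* .
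\end{align*}
Theorem \ref{thm:main} is the case $h_1=h_2=1$ of the next result, with $\T_\beta$ the identity.

\begin{theorem}\label{thm:technical}
Under the hypotheses of Theorem \ref{thm:main} we have for every $\eps\in(0,1)$
\begin{align*}
\sum_{h_1,h_2}&\beta_1(h_1)\beta_2(h_2)\langle\alpha_1|\T_{h_1,h_2}\Delta F|\alpha_2\rangle\\
&\ll_\eps\delta^{-24}(AD)^{1/2+\eps}\,\|\T_\beta\|\,X_0^\theta\sqrt{\langle\alpha_1|\Delta k_{X_1^2,R_1}|\alpha_1\rangle\,\langle\alpha_2|\Delta k_{X_2^2,R_2}|\alpha_2\rangle},
\end{align*}
and both factors under the root are non-negative. Here $k_{Y,R}(\g):=k_Y(\a[R]^{-1}\g\,\a[R])$, where $k_Y$ is the kernel of Proposition \ref{prop:majorant} or any sufficiently long truncation of it.
\end{theorem}

This contains the inequality of \cite[Theorem 7.1]{GM}. Indeed, $\T_\beta$ multiplies a cusp form or Eisenstein series with Hecke eigenvalues $\lambda(h)$ by
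\begin{align*}
\mathcal H(\lambda)=\sum_{h_1,h_2}\beta_1(h_1)\beta_2(h_2)\overline{\lambda(h_1)}\lambda(h_2),
\end{align*}
so by Parseval's identity $\|\T_\beta\|$ is at most the factor $\mathcal H=\sup_\lambda|\mathcal H(\lambda)|$ that appears there.

\begin{proof}
Write $X:=AD$ and let $\Sigma$ denote the sum to be estimated.

\subsection{Unskewing}
Put $F'(\g):=F(\a[R_1]\,\g\,\a[R_2]^{-1})$, and let $\alpha_i'$ be the image of $\alpha_i$ under $\tau\mapsto\tau\a[R_i]$. Then
\begin{align*}
F'\smat{a&b\\c&d}=f\Bigl(\frac{Aa}{\sqrt X},\frac{Cc}{\sqrt X},\frac{Dd}{\sqrt X}\Bigr),
\end{align*}
which is a weight in $C^{10}_\delta(\sqrt X,\sqrt X,\sqrt X)$. As Hecke operators commute with right translations, $\Sigma$ does not change when $F,\alpha_i$ are replaced by $F',\alpha_i'$. Moreover,
\begin{align*}
\langle\alpha_i|\Delta k_{Y,R_i}|\alpha_i\rangle=\langle\alpha_i'|\Delta k_Y|\alpha_i'\rangle,\qquad u(\a[R]^{-1}\g\,\a[R])=u_R(\g).
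\end{align*}
The second identity turns \eqref{eq:envelope} into the bound for $k_{Y,R}$ stated in Theorem \ref{thm:main}. We may thus assume that $A=C=D=\sqrt X$. Splitting $f$ in two, we may also assume that $c$ has constant sign on its support.

\subsection{Factorisation}
Among all $Z_1,Z_2\in\{1,2,4,\dots\}$ with $Z_i\le X_i$ and $Z_1Z_2\le\max\{1,X\}$, choose a pair with the largest product, and put $Z_0:=X/(Z_1Z_2)$. By maximality, either $Z_0<2$, or $Z_i>X_i/2$ for both $i$. In each case
\begin{align}\label{eq:Zzero}
\delta\le\min\{1,X\}\le Z_0\le4X_0 .
\end{align}
Let $v_{i,\mu}:=P_{\alpha_i}\Phi_{Z_i,\mu}$. We insert \eqref{eq:factor} into \eqref{eq:hecketwo}. This can be done term by term, since the convergence is uniform and only finitely many $\gamma\in\Gamma$ contribute. By \eqref{eq:inner} and \eqref{eq:heckeadjoint},
\begin{align*}
\Sigma=Z_0\sum_{\mu,\nu}c_{\mu,\nu}\,\langle\T_\beta v_{1,\mu},r_\omega v_{2,\nu}\rangle,\qquad\omega\in\K\,\a[Z_0].
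\end{align*}

\subsection{Applying Cauchy-Schwarz}
The operator $\T_\beta$ is bounded and commutes with right translations, so it preserves smooth vectors and $S(\T_\beta v)\le\|\T_\beta\|S(v)$. Proposition \ref{prop:decay} gives
\begin{align*}
\Sigma\ll_\eps\|\T_\beta\|\,Z_0^{1/2+\theta}(1+X)^{\eps/2}\sum_{\mu,\nu}|c_{\mu,\nu}|\,S(v_{1,\mu})S(v_{2,\nu}).
\end{align*}
The double sum is at most
\begin{align}\label{eq:CS}
\Bigl(\sum_{\mu,\nu}|c_{\mu,\nu}|^2|\mu|^{10}|\nu|^{10}\Bigr)^{1/2}\prod_{i=1,2}\Bigl(\sum_\mu|\mu|^{-10}S(v_{i,\mu})^2\Bigr)^{1/2},
\end{align}
and the first factor is $\ll\delta^{-23}$ by \eqref{eq:coefficients} with $j=10$.

\subsection{Bounding by the automorphic kernel}
We apply \eqref{eq:majorant} with $Y=X_i^2$ to the other two factors. Since $\log(2Z_1)\log(2Z_2)\ll_\eps(1+X)^{\eps/2}$, we arrive at
\begin{align*}
\Sigma\ll_\eps\delta^{-23}\,\|\T_\beta\|\,(Z_0Z_1Z_2)^{1/2}Z_0^\theta(1+X)^\eps\prod_{i=1,2}\langle\alpha_i|\Delta k_{X_i^2}|\alpha_i\rangle^{1/2}.
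\end{align*}
The theorem follows from $Z_0Z_1Z_2=X$, \eqref{eq:Zzero} and $1+X\le2X/\delta$.
\end{proof}

\section{A supplement on derivatives of the kernel}\label{sec:smooth}

For $f\in C^J_\delta$, the statement of \cite[Theorem 7.1]{GM} includes bounds for the derivatives of $k_Y$ up to order $J$ in the coordinates $(a,c,d)$. These play no part in Theorem \ref{thm:main}. We prove such bounds in the following form, and then show that the original form cannot hold.

\begin{proposition}\label{prop:smooth}
Let $J\ge10$ and $f\in C^J_\delta(A,C,D)$. Then Theorem \ref{thm:technical} holds, with an implied constant that also depends on $J$, for kernels $k_Y$ that depend only on $Y,J,\delta$ and satisfy both \eqref{eq:envelope} and
\begin{align*}
Uk_Y\ll_J\delta^{-2j}\,\frac{\1\{u\le Y\}}{\sqrt{1+u}}
\end{align*}
for every product $U$ of $j\le J-8$ left or right derivatives. The same holds for their sufficiently long truncations. For $J=10$ they are the kernels of Proposition \ref{prop:majorant}.
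\end{proposition}

\begin{proof}
In \eqref{eq:majorant}, \eqref{eq:kernelZ} and \eqref{eq:CS} replace the weight $|\mu|^{10}$ by the weight $W(\mu):=|\mu|^{10}(1+\delta^2|\mu|)^{J-10}$. The proof of Proposition \ref{prop:majorant} is unaffected. With $N=|\mu|+|\nu|$ we have $W(\mu)W(\nu)\ll_JN^{20}+\delta^{4J-40}N^{2J}$, so by \eqref{eq:coefficients} the first factor of \eqref{eq:CS} is still $\ll_J\delta^{-23}$. The identity
\begin{align*}
(\Phi_1\star\Phi_2)(\g_1\g\g_2^{-1})=\int_\G\Phi_1(\g_1\g\h)\overline{\Phi_2(\g_2\h)}\,\d\h
\end{align*}
shows that left and right derivatives of $\Phi_1\star\Phi_2$ become left derivatives of $\Phi_1$ and $\Phi_2$. We bound these by Lemma \ref{le:derivatives}, whose proof also shows that the derivatives of $\Theta_{Z,B}$ are $O_j(\1_{Z,B})$. The claim now follows from Lemma \ref{le:volume}, because for $j\le J-8$
\begin{align*}
\sum_\mu\frac{|\mu|^{4+j}}{W(\mu)}\le\delta^{-2j}\sum_\mu|\mu|^{-4}\ll\delta^{-2j}.
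\end{align*}
\end{proof}

In the coordinates $(a,c,d)$, the left and right derivatives along $\n[t]$ are $c\,\partial_a$ and $c\,\partial_d$, and $2\dA=a\partial_a+c\partial_c-d\partial_d$. So in the region $|a|,|d|\ll|c|$, Proposition \ref{prop:smooth} says that each of $\partial_a,\partial_c,\partial_d$ costs a factor $O(\delta^{-2}|c|^{-1})$, which is the shape of \cite[(7.1)]{GM}. That inequality is asserted on the whole group, where by letting $c\to0$ it would make $k_Y(\n[x])$ independent of $x$. The following example shows that one cannot even ask for $x\mapsto k_Y(\n[x])$ to have $J$ derivatives bounded independently of $f$ and $\alpha_i$.

Take $A=C=D=X_1=X_2=1$, $X_0=2$, $\delta=1/2$, $\chi=1$, and $\Gamma=\Gamma(q)$ with $q$ fixed and so large that only $\gamma=I$ contributes below. Let $\psi$ be a smooth real function supported on $[0.9,1.1]$ with $\psi(1)=1$, and let $T\to\infty$. Let $\alpha_1$ and $\alpha_2$ be the images of the measure $\psi(x)e(Tx^2)\,\d x$ under $x\mapsto\n[x]$ and $x\mapsto\omega[9/4]\n[x]$. Their integrals against the constant function decay faster than any power of $T$, so the subtracted term in $\Delta$ is negligible. For a small constant $c_1>0$ the function
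\begin{align*}
f(a,c,d):=c_1T^{-J}\,\psi(-a/c)\,\psi(d/c)\,\psi(2c/3)\,e\bigl(T(a^2-d^2)/c^2\bigr)
\end{align*}
lies in $C^J_\delta(1,1,1)$. By \eqref{eq:bruhat} the phases cancel, and $|\langle\alpha_1|\Delta F|\alpha_2\rangle|\asymp T^{-J}$. On the other hand, if $k$ satisfies \eqref{eq:envelope} with $Y=1$, then up to a negligible error
\begin{align*}
\langle\alpha_i|\Delta k|\alpha_i\rangle=\iint k(\n[x_2-x_1])\,\psi(x_1)\psi(x_2)\,e\bigl(T(x_2-x_1)(x_2+x_1)\bigr)\,\d x_1\d x_2 .
\end{align*}
Suppose that $k(\n[x])$ has $J$ bounded derivatives. Integrating by parts $J$ times in $x=x_2-x_1$ and up to twice in $x_1+x_2$, we see that this is
\begin{align*}
\ll T^{-J}\int_\R(1+T|x|)^{-2}\,\d x\ll T^{-J-1}.
\end{align*}
Hence the inequality of Theorem \ref{thm:main} fails for such kernels when $T$ is large, and some loss of derivatives is unavoidable.

\begin{thebibliography}{99}

\bibitem{Burger}
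M.~Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. \textbf{61} (1990), 779--803.

\bibitem{DI}
J.-M.~Deshouillers and H.~Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.

\bibitem{DFI}
W.~Duke, J.~B.~Friedlander and H.~Iwaniec, \emph{The subconvexity problem for Artin $L$-functions}, Invent. Math. \textbf{149} (2002), 489--577.

\bibitem{EM}
A.~Eskin and C.~McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. \textbf{71} (1993), 181--209.

\bibitem{GMtwisted}
L.~Grimmelt and J.~Merikoski, \emph{Twisted correlations of the divisor function via discrete averages of $\SL_2(\R)$ Poincar\'e series}, arXiv:2404.08502 (2024).

\bibitem{GM}
L.~Grimmelt and J.~Merikoski, \emph{Weighted averages of $\SL_2(\R)$ automorphic kernel, Part I: non-oscillatory functions}, arXiv:2505.00489 (2025).

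\bibitem{GMquadratic}
L.~Grimmelt and J.~Merikoski, \emph{On the greatest prime factor and uniform equidistribution of quadratic polynomials}, arXiv:2505.00493 (2025).

\bibitem{GK}
V.~Guillemin and D.~Kazhdan, \emph{Some inverse spectral results for negatively curved $2$-manifolds}, Topology \textbf{19} (1980), 301--312.

\bibitem{Iwaniec}
H.~Iwaniec, \emph{Spectral methods of automorphic forms}, second edition, Graduate Studies in Mathematics 53, American Mathematical Society, 2002.

\bibitem{KimSarnak}
H.~H.~Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$}, with Appendix 1 by D.~Ramakrishnan and Appendix 2 by H.~H.~Kim and P.~Sarnak, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem{Matheus}
C.~Matheus, \emph{Some quantitative versions of Ratner's mixing estimates}, arXiv:1312.1161 (2013).

\bibitem{Ratner}
M.~Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 267--288.

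\bibitem{SX}
P.~Sarnak and X.~Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. \textbf{64} (1991), 207--227.

\end{thebibliography}
\end{document}
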